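\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[Theorem]{}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\sq}{\operatorname{Sq}}
\newcommand{\st}{\operatorname{St}}
\newcommand{\skel}[2]{\mathrm{Sk}^{#1}_{#2}}
\newcommand{\wh}{\widehat}

\title{Conjugation spaces and fixed points\\ of compatible torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

An involution $\tau$ of a space $X$ is \emph{compatible} with an action of a
torus $T$ when $\tau(t\cdot x)=t^{-1}\cdot\tau(x)$ for all $t\in T$ and
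$x\in X$. Its fixed set $X^\tau$ is called the \emph{real locus}.
Duistermaat \cite{Du} considered the case where $X$ is a compact Hamiltonian
$T$-manifold and $\tau$ is anti-symplectic. He obtained the formula
$$
\dim H^k(X^\tau;\bbz_2)=\sum_F\dim H^{k-d_F/2}(F^\tau;\bbz_2),
$$
in which $F$ runs over the components of $X^T$, and $d_F$ is the index of $F$
for a generic component of the moment map. Hausmann, Holm and Puppe
axiomatized this halving of degrees in the notion of a \emph{conjugation
space}, and they used the same Morse function to prove the following.

\begin{Theorem}[{\cite[Theorem 8.3]{HHP}}]\label{T.HHP}
A compact Hamiltonian $T$-manifold $X$ with a smooth compatible
anti-symplectic involution is a conjugation space as soon as $X^T$ is one.
\end{Theorem}

Hausmann and Holm then gave a criterion which needs no symplectic form. Let
$T_2=\{t\in T\mid t^2=1\}$. Write $\skel{T}{i}(X)$ for the union of the
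$T$-orbits of dimension at most $i$, and $\skel{T_2}{i}(X)$ for the union of
the $T_2$-orbits with at most $2^i$ points. The closures of the components of
$\skel{T}{1}(X)-X^T$ are the \emph{edges} of $X$. An action is \emph{good} if
the space is equivariantly homotopy equivalent to a finite equivariant
CW-complex.

\begin{Theorem}[{\cite[Theorem 3.1]{HH}}]\label{T.HH}
Let $X$ carry a good $T$-action and a good compatible involution $\tau$, and
assume $H^{odd}(X;\bbz_2)=0$. The following conditions together imply that $X$
is a conjugation space:
\begin{itemize}
\item[(a)] $X^T$ is a conjugation space;
\item[(b)] all the edges are $\tau$-invariant conjugation spaces;
\item[(c)] $\skel{T}{i}(X)=\skel{T_2}{i}(X)$ for $i=0,1$.
\end{itemize}
\end{Theorem}

Conditions (b) and (c) come from the use of the Chang--Skjelbred lemma, and
they are strong. If a circle acts smoothly and non-trivially on a connected
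manifold $X$, then $X$ is its own only edge, and (b) is the conclusion of the
theorem.

Several other ways of recognizing conjugation spaces are known. Van Hamel
\cite{vH} gave a criterion in terms of equivariant cycles, and Olbermann
\cite{Ol} a definition which avoids cohomology frames. Pitsch, Ricka and
Scherer \cite{PRS} characterized conjugation spaces by a purity property in
equivariant stable homotopy theory. Kharlamov and R\u{a}sdeaconu \cite{KR}
identified them with the maximal spaces that are effective in the sense of
Kalinin. For compatible torus actions, Chaves \cite{Ch} studied the equivariant
cohomology of $T\rtimes\bbz_2$ and deduced the equivariant formality of certain
real loci; see also Amelotte and Gorchakov \cite{AG}. To our knowledge,
Theorems \ref{T.HHP} and \ref{T.HH} have remained the best results that pass
from $X^T$ to $X$.

We prove that (b) and (c) can both be deleted from Theorem \ref{T.HH}, and that
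the resulting statement has a converse. Thus, under finiteness assumptions
alone,
$$
X\text{ is a conjugation space}\iff
\left\{\begin{array}{l}
H^{odd}(X;\bbz_2)=0\ \text{ and}\\
X^T\text{ is a conjugation space.}
\end{array}\right.
$$
Finite complexes may moreover be replaced by finite-dimensional complexes with
finitely many orbit types.

In place of Morse theory or the $1$-skeleton, the proof uses Steenrod squares.
We express the conjugation property as a property of the Borel cohomology of
$\tau$, and show that it passes to suitable subquotients. If $g\in T$ has order
two, the Borel cohomology of each of $X$ and $X^g$ turns out to be, up to a
twist, such a subquotient of a module built from that of the other. Finitely
many steps of this kind lead from $X$ to $X^T$.

Section \ref{S.review} recalls what we need about conjugation spaces, and
Section \ref{S.results} contains the statements. The tools are set up in
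Section \ref{S.prelim} and applied in Section \ref{S.proofs}. The examples of
Section \ref{S.remarks} show that none of the finiteness assumptions can be
omitted.

\medskip\noindent{\bf Conventions.} From now on $H^*$ is singular cohomology
with coefficients in $\bbz_2$. Actions are continuous, and manifolds have no
boundary. A graded vector space is \emph{bounded} if it vanishes in all large
degrees.

\section{A review of conjugation spaces}\label{S.review}

For a $G$-space $X$ we put $X_G=EG\times_GX$ and $H^*_G(X)=H^*(X_G)$. An
involution $\tau$ of $X$ is viewed as an action of the group $C$ of order two.
Then $H^*_C(X)$ is a module over
$$
P=H^*(BC)=\bbz_2[u],\qquad |u|=1,
$$
and there are restriction maps
$$
\rho\colon H^*_C(X)\to H^*(X),\qquad
r\colon H^*_C(X)\to H^*_C(X^\tau)=P\otimes H^*(X^\tau).
$$
We call $X$ an \emph{even cohomology space} if $H^{odd}(X)=0$. Following
\cite{HHP}, such a space is a \emph{conjugation space} if there are additive
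isomorphisms $\kappa\colon H^{2n}(X)\to H^n(X^\tau)$ and additive sections
$\sigma\colon H^{2n}(X)\to H^{2n}_C(X)$ of $\rho$, for all $n\geq0$, with
\begin{equation}\label{E.conj}
r\sigma(a)=u^n\kappa(a)+(\text{terms of degree $<n$ in $u$})
\qquad\text{for }a\in H^{2n}(X).
\end{equation}
For instance, $X$ is a conjugation space if $X$ and $X^\tau$ both have the
cohomology of a point. The surjectivity of $\rho$ in degree $0$ forces $\tau$
to preserve each path component. In particular, a discrete space is a
conjugation space exactly when its involution is trivial.

Franz and Puppe computed the unspecified terms in \eqref{E.conj}. Their formula
is the only result on conjugation spaces used in the proof of our main theorem.

\begin{Theorem}[{\cite[Theorem 1.1]{FP}}]\label{T.FP}
In a conjugation space, every $a\in H^{2n}(X)$ satisfies
$r\sigma(a)=\sum_{i=0}^n u^{n-i}\sq^i\kappa(a)$.
\end{Theorem}

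\section{Conjugation spaces and fixed point sets}\label{S.results}

Call an action of a compact Lie group $G$ on $X$ \emph{tame} if $X$ is
$G$-homotopy equivalent to a finite-dimensional $G$-CW-complex with finitely
many orbit types. An involution is tame if the corresponding $C$-action is.
Good actions are tame, and so are smooth actions with finitely many orbit types
\cite{Il1}. The Betti numbers of a space with a tame action may be infinite.

\begin{Theorem}[Main Theorem]\label{T.main}
Let $X$ be a space with a tame action of a torus $T$ and a compatible
involution $\tau$.
\begin{itemize}
\item[(i)] Assume that $\tau$ is tame on $X$. If $X$ is an even cohomology
space and $X^T$ is a conjugation space, then $X$ is a conjugation space.
\item[(ii)] Assume that $\tau$ is tame on $X^T$. If $X$ is a conjugation space,
then $X^T$ is a conjugation space.
\end{itemize}
\end{Theorem}

Nothing is assumed about the joint action of $T\rtimes C$, so part (i) contains
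Theorem \ref{T.HH} exactly as it is stated. Fixed sets of subgroups behave as
follows.

\begin{Theorem}\label{T.sub}
Let $X$ be an even cohomology space with a tame $T$-action and a compatible
involution $\tau$. Let $K$ be a closed subgroup of $T$, and assume that $\tau$
is tame on $X$ and on $X^K$. Suppose that $X^K$ is an even cohomology space;
this is automatic if $\pi_0(K)$ is a $2$-group. Then $X$ is a conjugation space
if and only if $X^K$ is one.
\end{Theorem}

For smooth actions, condition (b) of Theorem \ref{T.HH} becomes a conclusion.

\begin{Corollary}\label{C.smooth}
Let $T$ act smoothly, with finitely many orbit types, on a manifold $X$ with a
smooth compatible involution $\tau$. Then $X$ is a conjugation space if and
only if $H^{odd}(X)=0$ and $X^T$ is a conjugation space. In that case every
edge is a $\tau$-invariant conjugation space.
\end{Corollary}

In particular, the converse of Theorem \ref{T.HHP} holds. The ``if'' part of
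the next statement was proved in \cite[Corollary 3.2]{HH} for GKM actions which
satisfy (c) and whose edges are $\tau$-invariant.

\begin{Corollary}\label{C.discrete}
Let $X$ carry a tame $T$-action with $X^T$ discrete, and a tame compatible
involution $\tau$. Then $X$ is a conjugation space if and only if
$H^{odd}(X)=0$ and $X^T\subset X^\tau$.
\end{Corollary}

Coadjoint orbits and toric manifolds are shown to be conjugation spaces in
\cite{HHP}. Corollary \ref{C.discrete} extends both families as far as the
obvious necessary condition allows.

\begin{Corollary}\label{C.examples}
In each of the following cases, $X$ is a conjugation space if and only if
$H^{odd}(X)=0$.
\begin{itemize}
\item[(1)] $X=\Gamma/\Lambda$, where $\Gamma$ is a compact connected Lie group
and $\Lambda$ is a closed subgroup containing a maximal torus $T$. The
involution is induced by a Chevalley involution, that is, by an involutive
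automorphism of $\Gamma$ which inverts the elements of $T$.
\item[(2)] $X$ is the toric variety of a complete fan, with arbitrary
singularities, and the involution is complex conjugation.
\end{itemize}
\end{Corollary}

\section{Preliminaries}\label{S.prelim}

\begin{para}{\it Modules.}
Let $\cala$ be the mod $2$ Steenrod algebra and $\sq=\sum_k\sq^k$. A graded
$\cala$-module is \emph{unstable} if $\sq^k\xi=0$ whenever $k>|\xi|$; it then
vanishes in negative degrees. Elements are always taken homogeneous.

The word \emph{module}, used alone, means a $\bbz$-graded $P$-module with an
action of $\cala$ such that $\sq(u\xi)=(u+u^2)\sq\xi$. Submodules are graded
and stable under $P$ and $\cala$. Morphisms preserve degrees and commute with
$P$ and $\cala$. A submodule $N\subset M$ is \emph{saturated} if $M/N$ has no
$u$-torsion.

The ring $\wh P=\bbz_2[u,u^{-1}]$ is a module, with $\sq u^j=u^j(1+u)^j$ for
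$j\in\bbz$. Hence the localization $\wh M=\wh P\otimes_PM$ of a module $M$ is a
module, functorially in $M$. In it,
\begin{equation}\label{E.inv}
\sq^k(u^{-1}\xi)=\sum_{i=0}^k u^{k-i-1}\sq^i\xi .
\end{equation}
\end{para}

\begin{para}\label{P.pure}{\it Pure modules.}
For $n\geq0$, let $L_n$ be the free $P$-module on a generator $e_n$ of degree
$2n$, with
$$
\sq e_n=(1+u)^ne_n .
$$
This is $H^*_C(\bbc^n,\bbc^n-\{0\})$ for complex conjugation. We say that a
module is \emph{pure} if it is unstable and has a finite filtration by
submodules in which each successive quotient is a direct sum of copies of some
$L_n$. The name is borrowed from \cite{PRS}, but our condition involves Borel
cohomology only. A pure module is free over $P$, on generators of bounded
degree. An unstable module which is an extension of two pure modules is pure.

For $k\geq0$ put $M(k)=L_k\otimes_PM$. This is $M$ with degrees raised by $2k$
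and with $\sq$ multiplied by $(1+u)^k$. Since $(1+u)^k$ is an invertible power
series, $M$ and $M(k)$ have the same submodules. Also $L_n(k)=L_{n+k}$. If $M$
is unstable, then $M(k)$ is unstable and vanishes below degree $2k$, so no
$L_n$ with $n<k$ is a subquotient of it. It follows that \emph{an unstable
module $M$ is pure if and only if $M(k)$ is pure}.
\end{para}

\begin{Lemma}\label{L.rigid}
Let $M$ and $N$ be pure modules.
\begin{itemize}
\item[(1)] A $P$-linear map $M\to N$ which raises degrees by one and commutes
with $\cala$ is zero.
\item[(2)] Every morphism $M\to\wh N$ takes its values in $N$. Consequently,
every isomorphism $\wh M\to\wh N$ maps $M$ onto $N$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (2) we must show that every morphism $M\to\wh N/N$ is zero. The functor
$N\mapsto\wh N/N$ is exact on short exact sequences of $P$-free modules. Using
the filtrations of $M$ and $N$, and then restricting and projecting to
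summands, we reduce both assertions to the case $M=L_m$, $N=L_n$.

In (1), a non-zero map sends $e_m$ to $u^ie_n$, where $i=2(m-n)+1\geq0$.
Applying $\sq$ gives $(1+u)^m=(1+u)^{n+i}$. Thus $i=m-n$, whence $i=-1$, which
is absurd.

In (2), a non-zero morphism sends $e_m$ to the class of $u^{-2j}e_n$, where
$j=n-m>0$. Applying $\sq$ gives $(1+u)^{n-j}\equiv(1+u)^{n-2j}$ modulo
$u^{2j}$, so $(1+u)^j\equiv1$ modulo $u^{2j}$. This is false, because
$(1+u)^j$ contains the term $u^j$.
\end{proof}

\begin{para}\label{P.singer}{\it The Singer construction.}
We recall a functor due to Singer, in the form given to it by Lannes and Zarati
\cite{LZ1}. Let $A$ be an unstable $\cala$-module. Then $P\otimes A$ is an
unstable module. For $a\in A^n$ set
$$
\st(a)=\sum_{i=0}^nu^{n-i}\otimes\sq^ia\ \in(P\otimes A)^{2n},
$$
and let $R(A)$ be the $P$-span of these elements. It has the following standard
properties.
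\begin{itemize}
\item[(R1)] {\it $R(A)$ is a submodule of $P\otimes A$.} Indeed,
$\sq\st(a)=\sum_i(1+u)^{n-i}\st(\sq^ia)$. It is enough to check this on the
class $x_1\cdots x_n\in H^n((\bbr P^\infty)^n)$, which generates a free
unstable $\cala$-module. Both sides are multiplicative, and they agree when
$n=1$.
\item[(R2)] {\it $\st$ carries a homogeneous basis of $A$ to a $P$-basis of
$R(A)$; hence $R$ is an exact functor.} Indeed, consider a sum
$\sum_nu^{d-2n}\st(a_n)$ with $a_n\in A^n$. If $n$ is least with $a_n\neq0$,
the component of the sum in $P\otimes A^n$ is $u^{d-n}\otimes a_n\neq0$.
\item[(R3)] {\it If $A$ is bounded, then $R(A)$ is pure and
$\wh{R(A)}=\wh P\otimes A$.} The submodules $R(A^{\geq n})$ give the required
filtration. The inclusion $1\otimes A^n\subset\wh{R(A)}$ follows by descending
induction on $n$.
\end{itemize}

The next two lemmas belong to the algebraic Smith theory of Dwyer and Wilkerson
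\cite{DW} and of Lannes and Zarati \cite{LZ2}, whose relation with $R$ is
studied by Powell \cite{Po}. In particular, the idea of using the largest
unstable submodule of $\wh M$ is from \cite{DW}. We give direct proofs, which
do not require finite generation.
\end{para}

\begin{Lemma}\label{L.sat}
If $A$ is a bounded unstable $\cala$-module, every saturated submodule $N$ of
$R(A)$ equals $R(B)$ for an $\cala$-submodule $B$ of $A$.
\end{Lemma}

\begin{proof}
Regard $\wh N$ as a submodule of $\wh P\otimes A$. Let $B$ be the image of
$\wh N\cap(P\otimes A)$ under the $\cala$-linear map $P\otimes A\to A$ which
sets $u=0$. Given $b\in B^n$, choose $\xi=1\otimes b+u\eta$ in $\wh N$, with
$\eta\in P\otimes A$ of degree $n-1$. Instability gives $\sq^n\eta=0$, so by
\eqref{E.inv}
$$
\st(b)=u\sq^n(u^{-1}\xi)\in\wh N .
$$
By (R3), $\wh P\otimes B\subset\wh N$. Conversely, the coefficient of the
lowest power of $u$ in a non-zero element of $\wh N$ lies in $B$. Subtracting
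that term and repeating, we find $\wh N=\wh P\otimes B$. Since $N$ is
saturated,
$$
N=R(A)\cap\wh N=\ker\big(R(A)\to R(A/B)\big)=R(B).
$$
This proves the lemma.
\end{proof}

\begin{Lemma}\label{L.structure}
Every pure module $M$ is isomorphic to $R(A)$ for a bounded unstable
$\cala$-module $A$.
\end{Lemma}

\begin{proof}
Let $U$ be the sum of all the unstable submodules of $\wh M$. It is unstable
and contains $M$. Put $A=U/uU$, and write $\bar\xi\in A$ for the class of
$\xi\in U$. If $M$ has a $P$-basis in degrees $\leq d$, then $M$, $U$ and
$\wh M$ coincide in degrees $\geq d$. Hence $A$ vanishes above degree $d$.

Multiplication $P\otimes U\to U$ is a morphism. For $\xi\in U^n$, it sends
$\st(\xi)$ to $s(\xi)=\sum_iu^{n-i}\sq^i\xi$. By \eqref{E.inv},
\begin{equation}\label{E.s}
\sq^k(u^{-1}\xi)=u^{k-n-1}s(\xi)\qquad\text{for all }k\geq n .
\end{equation}
If $\xi\in uU$, the left-hand side vanishes by instability, and so $s(\xi)=0$.
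As $R(A)=R(U)/R(uU)$, we obtain a morphism
$$
\theta\colon R(A)\to U,\qquad\theta(\st\bar\xi)=s(\xi).
$$

We show that $\theta$ is injective. Its kernel is saturated, because $U$ has no
$u$-torsion. By Lemma \ref{L.sat} it equals $R(B)$ for some $B\subset A$. The
preimage $W\subset U$ of $B$ is a submodule on which $s$ vanishes. Then
$u^{-1}W$ is a submodule of $\wh M$ by \eqref{E.inv}, and it is unstable by
\eqref{E.s}. Therefore $u^{-1}W\subset U$, which means that $B=0$.

By (R3), $\theta$ localizes to an injective morphism
$\wh\theta\colon\wh P\otimes A\to\wh M$. The submodule $\wh\theta(P\otimes A)$
is unstable, so it lies in $U$. For $a\in A$ put $\zeta=\wh\theta(1\otimes a)$.
Since $\wh\theta$ commutes with $u$ and with the squares,
$$
\theta(\st a)=s(\zeta)=\theta(\st\bar\zeta),
$$
and hence $\bar\zeta=a$. Thus $U=\wh\theta(P\otimes A)+uU$, and induction on
the degree gives $U=\wh\theta(P\otimes A)$. So $\wh\theta$ is an isomorphism.
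By Lemma \ref{L.rigid}(2), it maps $R(A)$ onto $M$.
\end{proof}

\begin{Proposition}\label{P.subq}
If $M''\subset M'$ are saturated submodules of a pure module $M$, then $M'/M''$
is pure.
\end{Proposition}

\begin{proof}
By Lemmas \ref{L.structure} and \ref{L.sat} we may write $M=R(A)$, $M'=R(B')$
and $M''=R(B'')$, with $B''\subset B'\subset A$ bounded. Then
$M'/M''=R(B'/B'')$ is pure by (R3).
\end{proof}

\begin{para}{\it Purity and conjugation spaces.}
The link with topology is provided by Theorem \ref{T.FP} and Lemma
\ref{L.rigid}(2). Related characterizations are given in \cite{PRS} and in
\cite[Proposition 2.22]{KR}. The useful feature of the one below is that purity
makes no reference to the real locus.
\end{para}

\begin{Proposition}\label{P.crit}
Let $Z$ be a space with an involution $\tau$.
\begin{itemize}
\item[(1)] If $Z$ is a conjugation space and $H^*(Z)$ is bounded, then
$H^*_C(Z)$ is pure.
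\item[(2)] If $\tau$ is tame and $H^*_C(Z)$ is pure, then $Z$ is a conjugation
space.
\end{itemize}
\end{Proposition}

\begin{proof}
Put $A=H^*(Z^\tau)$. By the Gysin sequence of the double cover
$EC\times Z\to Z_C$, the kernel of $\rho$ is $uH^*_C(Z)$, and $\rho$ is onto if
$u$ acts injectively on $H^*_C(Z)$.

(1) Let $(a_\lambda)$ be a homogeneous basis of $H^*(Z)$. The classes
$\sigma(a_\lambda)$ generate $H^*_C(Z)$ over $P$. By Theorem \ref{T.FP}, $r$
sends them to the $P$-basis $\st(\kappa(a_\lambda))$ of $R(A)$. Hence
$H^*_C(Z)\cong R(A)$, and $A$ is bounded because $\kappa$ is bijective.

(2) Replace $Z$ by a finite-dimensional $C$-CW-complex. Then $A$ is bounded. So
is $H^*_C(Z,Z^\tau)$, as the cells outside $Z^\tau$ are free. Therefore $r$
becomes an isomorphism when $u$ is inverted. By (R3) and Lemma
\ref{L.rigid}(2), $r$ maps $H^*_C(Z)$ isomorphically onto $R(A)$. It follows
that $H^*(Z)\cong R(A)/uR(A)$. By (R2), $H^{odd}(Z)=0$ and
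$\rho\circ r^{-1}\circ\st\colon A^n\to H^{2n}(Z)$ is bijective. Let $\kappa$ be
its inverse and put $\sigma=r^{-1}\circ\st\circ\,\kappa$. Then $\sigma$ is a
section of $\rho$, and \eqref{E.conj} holds.
\end{proof}

\begin{para}\label{P.O2}{\it Actions of $O(2)$.}
Let $S$ be the circle group. An $S$-action with a compatible involution is the
same as an action of $G=S\rtimes C=O(2)$. Let $V=\bbc$ be the standard
representation of $G$, on which $\tau$ acts by conjugation. Then
$$
H^*(BG)=\bbz_2[u,w],\qquad u=w_1(V),\quad w=w_2(V),\qquad\sq w=w(1+u+w).
$$
The class $u$ restricts to the generator of $H^1(BC)$. The unit sphere
$\bbs(\det V)$ is $G/S$, and $\bbs(V)$ is $G/C$. For a $G$-space or $G$-pair
$Z$ we thus have Gysin sequences
\begin{align}
\cdots\to H^{n-1}_G(Z)\xrightarrow{\ u\ }H^n_G(Z)&\to H^n_S(Z)\to
H^{n}_G(Z)\xrightarrow{\ u\ }\cdots,\label{E.Gu}\\
\cdots\to H^{n-2}_G(Z)\xrightarrow{\ w\ }H^n_G(Z)&\to H^n_C(Z)\to
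H^{n-1}_G(Z)\xrightarrow{\ w\ }\cdots.\label{E.Gw}
\end{align}
The formula for $\sq w$ shows that each $w^jH^*_G(Z)$ is a submodule of
$H^*_G(Z)$.

By \cite[Theorem 7.5]{HHP}, the Borel construction of a compatible torus action
on a conjugation space is a conjugation space. We need the following algebraic
counterpart.
\end{para}

\begin{Lemma}\label{L.borel}
Let $Z$ be an $O(2)$-space such that $H^*_C(Z)$ is pure. Then $u$ and $w$ act
injectively on $H^*_G(Z)$, and $H^*_G(Z)/w^jH^*_G(Z)$ is pure for all $j\geq1$.
\end{Lemma}

\begin{proof}
Put $M_j=H^*_G(Z\times\bbs(V^j))$, so that $M_1=H^*_C(Z)$. Cover
$\bbs(V^j\oplus V)$ by the invariant open sets $O=\{(v,v')\mid v\neq0\}$ and
$O'=\{(v,v')\mid v'\neq0\}$. The set $O$ deformation retracts equivariantly
onto $\bbs(V^j)$, and
$$
(O',O\cap O')\cong(V^j,V^j-\{0\})\times G/C .
$$
Excision and the Thom isomorphism therefore give
$$
H^*_G(Z\times\bbs(V^{j+1}),Z\times O)\cong
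H^*_C\big(Z\times(V^j,V^j-\{0\})\big)\cong M_1(j).
$$
The connecting map $M_j\to M_1(j)$ of this pair is $P$-linear, commutes with
$\cala$ and has degree one. If $M_j$ is pure, this map vanishes by Lemma
\ref{L.rigid}(1), and we get an exact sequence
$$
0\to M_1(j)\to M_{j+1}\to M_j\to0 .
$$
By induction, all the $M_j$ are pure and all the maps $M_{j+1}\to M_j$ are
onto.

The Euler class of $V^j$ is $w^j$. Its Gysin sequence shows that
$H^*_G(Z)\to M_j$ is bijective in degrees $<2j-1$. Letting $j$ grow, we see
that $H^*_G(Z)$ has no $u$-torsion and maps onto every $M_j$. The same Gysin
sequence now shows that $w^j$ acts injectively on $H^*_G(Z)$, with cokernel
$M_j$.
\end{proof}

\section{Proof of the main results}\label{S.proofs}

The essential case is that of the subgroup $S_2=\{\pm1\}$ of the circle. We
keep the notation of \ref{P.O2}.

\begin{Proposition}\label{P.step}
Let $X$ be an even cohomology space with an action of $G=O(2)$, and let
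$Y=X^{S_2}$. Suppose that $H^*_S(X,Y)$ is bounded. Then $Y$ is an even
cohomology space, and $H^*_C(X)$ is pure if and only if $H^*_C(Y)$ is pure.
\end{Proposition}

The proof occupies \ref{St1}--\ref{St4}. Throughout, we write
$$
M=H^*_G(X),\qquad N=H^*_G(Y).
$$

\begin{para}\label{St1}
{\it The class $w$ acts injectively on $N$, on $H^*_S(Y)$ and on $H^*_S(X)$.
The restriction $H^*_S(X)\to H^*_S(Y)$ is injective, and $H^{odd}(Y)=0$.}

The groups $G$ and $S$ act transitively on the real projective line of $V$,
with isotropy groups $S_2\times C$ and $S_2$. Hence $Y_{S_2\times C}\to Y_G$
and $Y_{S_2}\to Y_S$ are projectivizations of real vector bundles, and they
induce injections in cohomology. As $S_2$ acts trivially on $Y$, these
injections read
$$
N\hookrightarrow H^*_C(Y)[x],\qquad H^*_S(Y)\hookrightarrow H^*(Y)[x],
$$
where $x$ generates $H^1(BS_2)$. The class $w$ becomes $x^2+ux$ in the first
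ring and $x^2$ in the second. Both polynomials are monic in $x$, so they are
not zero divisors.

Since $X$ has even cohomology, the Serre spectral sequence of $X_S\to BS$
collapses. Thus $H^*_S(X)$ is free over $\bbz_2[w]$ and lies in even degrees.
The restriction $H^*_S(X)\to H^*_S(Y)$ is bijective in large degrees by
hypothesis. Multiplying by a high power of $w$, we deduce that it is injective
in all degrees, and that $H^{odd}_S(Y)=0$. Finally, the Gysin sequence of
$ES\times Y\to Y_S$ gives $H^*(Y)=H^*_S(Y)/wH^*_S(Y)$, so $H^{odd}(Y)=0$.
\end{para}

\begin{para}\label{St2}
{\it There is $k\geq1$ such that $w^k$ annihilates $Q=H^*_G(X,Y)$, and hence
the kernel and the cokernel of the restriction $M\to N$.}

For a finite $G$-CW-complex this would follow from the localization theorem. We
have no such assumption, and use Steenrod squares instead.

By \eqref{E.Gu}, $Q/uQ$ embeds in $H^*_S(X,Y)$, so it vanishes above some
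degree $d\geq0$. Every element of $Q$ of degree $m>d$ is then divisible by
$u^{m-d}$. Fix a power of two $q>d$. It suffices to prove that $w^{2q}\xi=0$
for $\xi\in Q^n$ with $n\leq d$. As $n+2q-d\geq n+1$, we can write
\begin{equation}\label{E.div}
w^q\xi=u^{n+1}\eta\qquad\text{with }\eta\in Q .
\end{equation}
For $\zeta$ of degree $m$ in $Q$ or in $H^*(BG)$, define a polynomial in a
variable $t$ by
$$
\Phi(\zeta)=\sum_{i=0}^m(u+t)^{m-i}\sq^i\zeta .
$$
Its coefficient of $t^m$ is $\zeta$. By the Cartan formula and instability,
$\Phi$ is multiplicative. We have $\Phi(u)=ut$ and $\Phi(w)=w(t^2+ut+w)$.
Applied to \eqref{E.div}, $\Phi$ gives
$$
w^q\,(t^{2q}+u^qt^q+w^q)\,\Phi(\xi)=(ut)^{n+1}\Phi(\eta).
$$
Since $n<q$, the coefficient of $t^n$ on the left is $w^{2q}\xi$. On the right
it is zero. So we may take $k=2q$.
\end{para}

For the remaining two steps, we assume that at least one of $H^*_C(X)$ and
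$H^*_C(Y)$ is pure.

\begin{para}\label{St3}
{\it The restriction $M\to N$ is injective and $N$ has no $u$-torsion.}

Suppose first that $H^*_C(X)$ is pure. By Lemma \ref{L.borel}, $u$ and $w$ act
injectively on $M$. So $M\to N$ is injective by \ref{St2}. By \ref{St1} and
\ref{St2}, multiplication by $w^k$ embeds $N$ in $M$ as a $P$-module. Hence $N$
has no $u$-torsion.

Suppose next that $H^*_C(Y)$ is pure. Then $N$ has no $u$-torsion by Lemma
\ref{L.borel}. If $M\to N$ is not injective, let $\xi$ be a non-zero element of
least degree in its kernel. The image of $\xi$ in $H^*_S(X)$ is zero, because
$H^*_S(X)\to H^*_S(Y)$ is injective. By \eqref{E.Gu}, $\xi=u\eta$ for some
$\eta\in M$. As $N$ has no $u$-torsion, $\eta$ lies in the kernel too. This
contradicts the choice of $\xi$.
\end{para}

\begin{para}\label{St4}
{\it Both $H^*_C(X)$ and $H^*_C(Y)$ are pure.}

We now have inclusions $w^kN\subset M\subset N$, and $u$ and $w$ act
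injectively on $N$. By \eqref{E.Gu} and \eqref{E.Gw},
$$
\begin{array}{ll}
M/uM=H^*_S(X),\qquad & M/wM=H^*_C(X),\\[2pt]
N/uN=H^*_S(Y),\qquad & N/wN=H^*_C(Y).
\end{array}
$$
We claim that each submodule $F$ of the form $w^iM$ or $w^iN$, with $i\geq0$,
is saturated in $N$. Up to a shift of degrees, $F$ is isomorphic to $M$ or to
$N$ over $\bbz_2[u,w]$. So $w$ acts injectively on $F/uF$, by \ref{St1}. Let
$\xi\in N$ satisfy $u\xi\in F$. Since $w^{k+i}\xi\in F$, we have
$w^{k+i}(u\xi)\in uF$. It follows that $u\xi\in uF$, and so $\xi\in F$, as
claimed.

If $H^*_C(Y)$ is pure, then $N/w^{k+1}N$ is pure by Lemma \ref{L.borel}.
Proposition \ref{P.subq}, applied to the chain
$$
w^{k+1}N\subset wM\subset M\subset N,
$$
shows that $M/wM=H^*_C(X)$ is pure.

If $H^*_C(X)$ is pure, then $M/w^{k+1}M$ is pure by Lemma \ref{L.borel}. This
time we use the chain
$$
w^{k+1}M\subset w^{k+1}N\subset w^kN\subset M,
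$$
and conclude that $w^kN/w^{k+1}N$ is pure. Since
$\sq(w^k\xi)=w^k(1+u+w)^k\sq\xi$, this module is isomorphic to $(N/wN)(k)$. By
\ref{P.pure}, $N/wN=H^*_C(Y)$ is pure. Proposition \ref{P.step} is proved.\qed
\end{para}

We now iterate, as in classical Smith theory.

\begin{Proposition}\label{P.all}
Let $X$ be an even cohomology space with a tame action of a torus $T$ and a
compatible involution. Let $K\subset T$ be a closed subgroup such that
$\pi_0(K)$ is a $2$-group. Then $X^K$ is an even cohomology space, and
$H^*_C(X)$ is pure if and only if $H^*_C(X^K)$ is pure.
\end{Proposition}

\begin{proof}
Choose a $T$-homotopy equivalence from $X$ to a finite-dimensional
$T$-CW-complex $X'$ with finitely many isotropy groups. The equivalence, its
inverse and the homotopies all restrict to the fixed sets of any subgroup of
$T$. (The complex $X'$ need not carry an involution.)

Suppose first that $K$ is finite. We argue by induction on its order, for all
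$T$ and $X$ at once; the case $K=\{1\}$ is trivial. Choose $g\in K$ of order
two. In coordinates $T=(S^1)^l$ we have
$g=((-1)^{\epsilon_1},\dots,(-1)^{\epsilon_l})$ with $\epsilon_i\in\{0,1\}$. So
$g$ is the element of order two in the circle subgroup
$S=\{(z^{\epsilon_1},\dots,z^{\epsilon_l})\}$, and $S\rtimes C=O(2)$ acts on
$X$.

A cell of $X'$ outside $(X')^g$ has the form $T/J\times D^n$ with $g\notin J$.
The group $S\cap J$ is then finite of odd order, so its classifying space has
the mod $2$ cohomology of a point. That space is the fibre of the bundle
$(T/J)_S\to T/SJ$. Hence $H^*_S(T/J)\cong H^*(T/SJ)$ vanishes above degree
$\dim T$. The finite skeletal filtration of $X'$ now shows that
$H^*_S(X,X^g)\cong H^*_S(X',(X')^g)$ is bounded.

By Proposition \ref{P.step}, $X^g$ has even cohomology, and $H^*_C(X^g)$ is
pure exactly when $H^*_C(X)$ is. The torus $T/\langle g\rangle$ acts tamely on
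$X^g$, compatibly with $\tau$. The induction hypothesis applies to this action
and to the subgroup $K/\langle g\rangle$, whose fixed set is $X^K$.

In general, $K$ is the product of a torus and a finite $2$-group, so its
elements of $2$-power order are dense in it. For each isotropy group $J$ of
$X'$ which does not contain $K$, choose such an element in $K-J$. These
finitely many elements generate a finite $2$-group $K'\subset K$ with
$(X')^{K'}=(X')^K$. The inclusion $X^K\subset X^{K'}$ is therefore a homotopy
equivalence. It commutes with $\tau$, so it induces isomorphisms on both $H^*$
and $H^*_C$. The finite case completes the proof.
\end{proof}

\paragraph{Proof of Theorem \ref{T.main}.}
As the $T$-action is tame, $H^*(X)$ and $H^*(X^T)$ are bounded. In both parts
$X$ is an even cohomology space, so Proposition \ref{P.all} applies with $K=T$.

In (i), $H^*_C(X^T)$ is pure by Proposition \ref{P.crit}(1). Hence $H^*_C(X)$
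is pure, and $X$ is a conjugation space by Proposition \ref{P.crit}(2).
Exchanging the roles of $X$ and $X^T$ proves (ii).\qed

\paragraph{Proof of Theorem \ref{T.sub}.}
The assertion about $\pi_0(K)$ is contained in Proposition \ref{P.all}. The
spaces $X$ and $X^K$ have even cohomology and carry tame $T$-actions with the
same fixed set $X^T$. By Proposition \ref{P.all}, the purity of either
$H^*_C(X)$ or $H^*_C(X^K)$ is equivalent to that of $H^*_C(X^T)$. Now apply
Proposition \ref{P.crit}.\qed

\paragraph{Proof of Corollary \ref{C.smooth}.}
For each closed subgroup $K\subset T$, the set $X^K$ is a disjoint union of
submanifolds, on which $\tau$ acts smoothly. All the tameness assumptions
therefore hold, and the equivalence follows from Theorem \ref{T.main}.

The set $\skel{T}{1}(X)-X^T$ is the disjoint union of finitely many relatively
closed sets $X^K-X^T$, where $K$ is a subtorus of codimension one. Let $E$ be a
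component of such an $X^K$ which is not contained in $X^T$. Then $E^T$ has
codimension at least two in $E$, so $E-E^T$ is connected and dense in $E$. Thus
the edges are precisely these components $E$.

If $X$ is a conjugation space, so is $X^K$, by Theorem \ref{T.sub}. Hence
$\tau(E)=E$, and $H^*_C(E)$ is a direct summand of the pure module
$H^*_C(X^K)$. Propositions \ref{P.subq} and \ref{P.crit} show that $E$ is a
conjugation space.\qed

\paragraph{Proof of Corollary \ref{C.discrete}.}
Every involution of a discrete space is tame, and it yields a conjugation space
exactly when it is trivial. So both parts of Theorem \ref{T.main} apply.\qed

\paragraph{Proof of Corollary \ref{C.examples}.}
By Corollary \ref{C.discrete}, it is enough to check that the actions are tame,
and that $X^T$ is finite and fixed pointwise by the involution.

(1) Let $\alpha$ be the Chevalley involution and $\Lambda_0$ the identity
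component of $\Lambda$. The automorphism $\alpha$ exchanges opposite root
spaces, and the set of roots of $\Lambda_0$ is symmetric. Hence
$\alpha(\Lambda_0)=\Lambda_0$. If $n$ belongs to the normalizer $N_\Gamma(T)$,
then $n$ and $\alpha(n)$ induce the same automorphism of $T$, and so
$\alpha(n)\in nT$.

Now let $\gamma\in\Gamma$ satisfy $\gamma^{-1}T\gamma\subset\Lambda$. The
maximal tori of $\Lambda_0$ are conjugate, so $\gamma\in N_\Gamma(T)\Lambda_0$,
and therefore $\alpha(\gamma)\in\gamma\Lambda_0$. Taking $\gamma\in\Lambda$
shows that $\alpha$ preserves $\Lambda$, so it induces a compatible involution
of $X$. Taking any $\gamma$ with $\gamma\Lambda\in X^T$ shows that $X^T$ is a
quotient of the Weyl group and is fixed pointwise. The actions are tame because
they are smooth and $X$ is compact.

(2) The non-negative part of $X$ is a section of the orbit map $X\to X/T$, and
complex conjugation fixes it pointwise. It has a finite triangulation with
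constant isotropy group on each open simplex; see \cite{Fr}. Thus $X$ is a
finite $(T\rtimes C)$-CW-complex. A good action remains good when restricted to
a closed subgroup \cite{Il2}, so the actions of $T$ and $C$ are tame. The
$T$-fixed points correspond to the maximal cones, and they lie in the
non-negative part.\qed

\section{Remarks}\label{S.remarks}

Except in \ref{R.odd}, $T$ is the circle. We call a space \emph{acyclic} if it
has the mod $2$ cohomology of a point.

\begin{para}
Both halves of the tameness of the $T$-action are needed, in each part of
Theorem \ref{T.main}. Let $E$ be one of the following spaces, with complex
conjugation as involution:
\begin{itemize}
\item the sphere $\bbs(\bbc^\infty)$, which has one orbit type but infinite
dimension;
\item the mapping telescope of $S^1\to S^1\to\cdots$, where each map is
$z\mapsto z^2$ and $T$ acts on the $j$-th circle with weight $2^j$. It has
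dimension two but infinitely many orbit types.
\end{itemize}
In both cases $\tau$ is tame, $E$ and $E^\tau$ are acyclic, and $E^T$ is empty.

Let $T$ and $\tau$ act trivially on $S^2$. Then
$X=(E\times S^2)\sqcup\{pt\}$ has even cohomology and $X^T$ is a point. It is
not a conjugation space, since $H^2(X)\neq0=H^1(X^\tau)$. So (i) fails.

Next let $X$ be the unreduced suspension of $E$, with $\tau$ also reversing the
suspension coordinate. Both $X$ and $X^\tau=E^\tau$ are acyclic, so $X$ is a
conjugation space. But $\tau$ exchanges the two points of $X^T$, so (ii) fails.
\end{para}

\begin{para}
The assumptions on $\tau$ are needed as well, even for good $T$-actions. Let
$\Sigma$ be the sphere $S^\infty$ with the antipodal involution and the trivial
$T$-action.

The unreduced suspension $X$ of $\bbs(\bbc)\times\Sigma$, with both cone points
fixed, is $T$-homotopy equivalent to a rotating $2$-sphere. Here $X^T=X^\tau$
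consists of the two cone points. Thus $X^T$ is a conjugation space and $X$ is
not.

The join $X=\bbs(\bbc^\infty)*\Sigma$ is $T$-contractible and has a
contractible real locus. It is therefore a conjugation space, whereas
$X^T=\Sigma$ is not.
\end{para}

\begin{para}\label{R.odd}
By Theorem \ref{T.sub}, passing to $X^K$ preserves conjugation spaces whenever
$\pi_0(K)$ is a $2$-group. No other closed subgroup $K$ of a torus $T$ has this
property. Suppose that an odd prime $p$ divides the order of $\pi_0(K)$, and
choose a character $\chi$ of $T$ such that $\chi(K)$ is the group of $p$-th
roots of unity. Let $T$ act on the unit disc in $\bbc$ through $\chi$, and let
$\tau$ be complex conjugation. Form $X$ by identifying boundary points which
have the same $p$-th power. Then $X$ is acyclic and $X^\tau$ is an interval, so
$X$ is a conjugation space. However, $X^K$ is the disjoint union of a point and
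a circle.
\end{para}

\begin{para}
The assertion about edges in Corollary \ref{C.smooth} does not extend to finite
complexes. The cone on $O(2)$ is equivariantly contractible, hence a
conjugation space, and its edges are two discs which $\tau$ exchanges. For
singular spaces, the correct replacements for the edges are the fixed sets of
the subtori of codimension one, to which Theorem \ref{T.sub} applies.
\end{para}

\end{document}
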